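# Particle-hole mixing certified by photoemission and the spin susceptibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** The backbending of photoemission peaks is the accepted signature of particle-hole (p-h) mixing, but a system with no pair condensate can have exactly the same spectrum. We prove that the spin susceptibility $\chi$ can remove this ambiguity, for finite-range interactions of any strength. Let $\chi_Y$ be the Yosida susceptibility of the measured quasiparticle dispersion. In a homogeneous, fully gapped system, a limit $\chi/\chi_Y<2$ as $T\to0$ forces off-diagonal long-range order, and $\chi/\chi_Y\to1$ forces the anomalous spectral weight to take its full BCS value. With $d$-wave nodes, the same test forces pair correlations to extend beyond every multiple of the thermal length. The threshold 2 is optimal.

---

In a superconductor, adding an electron of momentum $k$ and removing one of momentum $-k$ create the same excitation. Campuzano *et al.* [1] observed a consequence of this p-h mixing by angle-resolved photoemission (ARPES): the spectral peak of Bi2212 approaches the Fermi energy and then bends back. They concluded that the gap must be a superconducting one. Such a conclusion needs a converse to BCS theory, leading from the spectrum to the condensate. Here we prove a converse, using the spin susceptibility as additional input.

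The spectroscopic evidence has grown since Ref. 1. Matsui *et al.* [2] resolved both branches and their coherence factors, and backbending has been used to argue for [3] and against [4] pairing in the pseudogap state. These arguments compare data with particular models. Backbending also occurs without a condensate [5,6], and hybridization with a second fermion can reproduce the BCS self-energy [7]. Proposals for detecting the pair amplitude itself by photoemission therefore use correlations between two electrons [8]. We know of no earlier model-independent lower bound on pair order from one-electron spectra and thermodynamic data.

The idea is best seen in BCS theory, where the spectral function and the spin susceptibility [9] are

$$A(k,\omega)=u_k^2\,\delta(\omega-E_k)+v_k^2\,\delta(\omega+E_k),\tag{1}$$

$$\chi_Y=\frac{\beta}{V}\sum_k\frac{1}{2\cosh^2(\beta E_k/2)}.\tag{2}$$

Here $E_k^2=\epsilon_k^2+\Delta_k^2$, $u_k^2=1-v_k^2=\frac12(1+\epsilon_k/E_k)$, $\beta=1/T$, and $V$ is the number of sites. Compare this with a hybridization model of the type in Ref. 7,

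$$\sum_{k\sigma}\left[\epsilon_k(c^\dagger_{k\sigma}c_{k\sigma}-d^\dagger_{k\sigma}d_{k\sigma})+\Delta_k(c^\dagger_{k\sigma}d_{k\sigma}+{\rm h.c.})\right].\tag{3}$$

It has no condensate, yet its $c$-electron spectral function is exactly Eq. 1. Its two branches, however, are distinct excitations, so that $\chi=2\chi_Y$. A smaller susceptibility suggests that there are too few states for the branches to be distinct.

Our task is to justify this count when the peaks carry only part of the spectral weight, gapless collective modes may be present, and no quasiparticle theory is assumed. We first derive an exact inequality for $\chi$. We apply it to a full gap and then to point nodes, and finally discuss the limits of the test.

We work on a periodic lattice of $V=L^d$ sites. Each site carries the observed orbital $c_{x\sigma}$ and possibly finitely many other orbitals or spins. The operator $K=H-\mu N$ is a sum of translates of a fixed finite-range interaction. It conserves the particle number $N$ and $S=2S^z_{\rm tot}$. In the Gibbs state $\rho\propto e^{-\beta K}$ we have $\chi=\beta\,{\rm Var}(S)/V$.

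Limits are taken along any sequence with $T\to0$ and $LT\to\infty$, which includes taking the bulk limit first. We pass to subsequences as needed. Local expectation values then converge to those of a translation-invariant ground state $\langle\cdot\rangle_0$, and we set

$$R=\lim\chi/\chi_Y.$$

Let $\psi_\alpha$, $\alpha=1,\dots,4$, denote $c_\uparrow,c^\dagger_\downarrow,c_\downarrow,c^\dagger_\uparrow$, with $\psi_{\alpha k}=V^{-1/2}\sum_xe^{-ikx}\psi_{\alpha x}$. Then $[\psi_\alpha,S]=s_\alpha\psi_\alpha$, with $s_\alpha=1,1,-1,-1$. Put $\mathcal LY=[Y,K]$, so that $h(\mathcal L)Y$ weights each matrix element of $Y$ by a function $h$ of the energy it removes. The spectral functions are defined by

$$\int h(\omega)A_\alpha(k,\omega)\,d\omega=\langle\{h(\mathcal L)\psi_{\alpha k},\psi^\dagger_{\alpha k}\}\rangle .$$

For $\omega>0$, $A_1$ and $A_3$ describe the unoccupied branch, and $A_2$ and $A_4$ the occupied one. For example, $A_2(k,\omega)=A_\downarrow(-k,-\omega)$.

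Locality enters through the fermionic Lieb-Robinson bound [10]. For single-site creation or annihilation operators it reads

$$\|\{\psi_x(t),\psi'_y\}\|\le Ce^{v_0|t|-|x-y|},\tag{4}$$

with constants independent of $L$. For smooth compactly supported $h$, write $h(\mathcal L)Y=\int\hat h(t)Y(t)\,dt$ and $|h|_p=\int(1+|t|)^p|\hat h|\,dt$. Using Eq. 4 outside the light cone and the trivial bound inside it gives

$$\sum_z(1+|z|)^p\,\|\{h(\mathcal L)\psi_0,h'(\mathcal L)\psi'_z\}\|\le C_p|h|_{d+p}|h'|_{d+p}.\tag{5}$$

Besides the operator norm $\|\cdot\|$ and the Hilbert-Schmidt norm $\|\cdot\|_2$, we use

$$(Y,Y')={\rm Tr}\,\Omega Y^\dagger\Omega Y',\qquad\|Y\|_*^2=(Y,Y),\qquad\Omega=\rho^{1/2}.$$

The Schwarz inequality gives $\|Y\|_*^2\le\|Y\Omega\|_2\|\Omega Y\|_2\le\frac12\langle\{Y^\dagger,Y\}\rangle$. In this inner product $\mathcal L$ is self-adjoint. It commutes with the orthogonal projections $\Pi_Q=V^{-1}\sum_xe^{-iQx}\tau_x$, where $\tau_x$ is translation by $x$. We write $\Pi_U=\sum_{Q\in U}\Pi_Q$ and $Y^{(s)}=\rho^sY\rho^{-s}=e^{s\beta\mathcal L}Y$.

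We can now state the basic inequality. It is in the spirit of Ginibre's bound on the compressibility of a classical gas [11], and uses the integration by parts familiar from quantum Dirichlet forms [12]. For any operators $a_i$ with $[a_i,S]=s_ia_i$ and $s_i=\pm1$,

$$\Big(\sum_i\|a_i\|_*^2\Big)^2\le D\,{\rm Var}(S),\qquad D=\sum_{ij}s_is_jD_{ij},\tag{6}$$

where

$$D_{ij}=\big(a_ia_j^\dagger,\{a_i,a_j^\dagger\}\big)+\big(a_j^{(1)\dagger}a_i,\{a_i,a_j^{(-1)\dagger}\}\big)-\big(\{a_i,a_j^{(-1/2)}\},\{a_i,a_j^{(1/2)}\}\big).\tag{7}$$

To prove it, set $X_i=a_i^\dagger a_i^{(1/2)}-a_i^{(1/2)}a_i^{(-1)\dagger}$ and $X=\sum_is_iX_i$. Since $X_i\Omega=a_i^\dagger\Omega a_i-\Omega a_i\Omega a_i^\dagger\Omega^{-1}$, cyclicity of the trace gives, for every $Y$,

$${\rm Tr}\,(X\Omega)^\dagger Y\Omega=\sum_is_i\,(a_i,[a_i,Y]).$$

Taking $Y=S-\langle S\rangle$ and applying the Schwarz inequality gives Eq. 6 with $D=\|X\Omega\|_2^2$. Taking $Y=X$ gives $D_{ij}=(a_i,[a_i,X_j])$. Expanding with $[a,YY']=\{a,Y\}Y'-Y\{a,Y'\}$ and moving the factors of $\Omega$ yields Eq. 7.

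Each term of Eq. 7 contains an anticommutator. For quasi-local $a_i$, this makes $D$ extensive even if the state has long-range correlations.

First we treat a full gap. Let $E_k$ be smooth, with minimum $\Delta>0$ on a set $\Lambda$, the minimum gap locus. Put $w_k=e^{-\beta(E_k-\Delta)/2}$ and $W=\sum_kw_k^2$. The weights $w_k^2/W$ converge to a probability measure on $\Lambda$, and an overbar denotes the average with respect to it. Long-range order of an operator $O$ at wave vector $Q$ is measured by its Bragg weight,

$$B_Q(O)=\lim_{r\to\infty}\Big\langle\Big|r^{-d}\sum_{x\in[1,r]^d}e^{-iQx}\tau_xO\Big|^2\Big\rangle_0 .$$

We make three assumptions.

(i) *Both branches are present.* There is a smooth window $0\le g\le1$, supported in $[\omega_-,\omega_+]$ with $0<\omega_-<\omega_+<3\omega_-$, whose weights $Z_\alpha(k)=\lim\int g^2A_\alpha\,d\omega$ are positive on $\Lambda$. For some $\eta>0$, uniformly near $\Lambda$,

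$$\int g^2A_\alpha(k,\omega)\,e^{-\beta(\omega-E_k)/2}\,d\omega\ge\eta Z_\alpha(k)-o(1).\tag{8}$$

If the window holds only a peak with centroid $E_k+o(T)$, Jensen's inequality gives $\eta=1$, whatever the weight and lineshape of the peak. If it also holds background, $\eta$ can be any lower bound on the fraction belonging to the peak.

(ii) *The peaks disperse.* The overlap $\kappa(Q)=W^{-1}\sum_qw_qw_{q+Q}\le1$ tends to zero uniformly outside every neighborhood of a finite set $\mathcal Q\ni0$.

For isolated gap minima, $\mathcal Q$ consists of their differences. For an isotropic gap on a regular Fermi surface, $w$ is a Gaussian layer of thickness $T^{1/2}$. Then $\mathcal Q=\{0\}$, unless a piece of the surface of positive area is perfectly nested.

(iii) *The ground state is homogeneous.* There is no phase separation: $B_0(O)=|\langle O\rangle_0|^2$ for charge-neutral local $O$. There is no order at a nesting vector: $B_Q(O)=0$ for $Q\in\mathcal Q\setminus\{0\}$ and local $O$ of charge $0$ or $\pm2$. Density waves at other wave vectors are allowed.

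Define

$$b_\alpha=g(\mathcal L)\psi_\alpha,\qquad m_{\alpha\alpha'}(q)=\sum_ze^{iqz}\{b_{\alpha0},b^\dagger_{\alpha'z}\}.$$

By Eq. 5, these operators are bounded, quasi-local and smooth in $q$, uniformly in $L$. They do not depend on $T$. The diagonal ones are neutral, with $\langle m_{\alpha\alpha}(k)\rangle_0=Z_\alpha(k)$. The operators $m_{12}$ and $m_{34}$ remove two electrons of opposite spin. Their normalized off-diagonal long-range order (ODLRO) is

$$\gamma^2=\frac12\,\overline{\left[\frac{B_0(m_{12}(k))}{Z_1Z_2}+\frac{B_0(m_{34}(k))}{Z_3Z_4}\right]}.\tag{9}$$

**Theorem 1.** *Under (i)–(iii),*

$$R\ge\frac{2\eta^2}{1+\gamma^2}.\tag{10}$$

*In particular, if $R<2\eta^2$, the ground state has a pair condensate, with $\gamma^2\ge2\eta^2/R-1$.*

For the proof, let $\tilde Z_\alpha$ be smooth, positive, and equal to $Z_\alpha$ near $\Lambda$. We use Eq. 6 with $i=(\alpha,x)$ and

$$a_{\alpha k}=\big(w_k/\tilde Z_\alpha(k)\big)^{1/2}\,b_{\alpha k}.$$

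There are three steps: evaluating the left side, reducing $D$ to a sum of squares, and expressing that sum through Bragg weights.

In the energy eigenbasis,

$$\|b_{\alpha k}\|_*^2=\int\frac{g^2A_\alpha(k,\omega)}{2\cosh(\beta\omega/2)}\,d\omega.\tag{11}$$

Momenta within a distance $T$ of a gap minimum give $W\ge{\rm const}\cdot VT^d$. Momenta outside a fixed neighborhood of $\Lambda$ therefore make up an exponentially small part of $W$, and Eq. 8 gives

$$\sum_i\|a_i\|_*^2\ge4\,[\eta-o(1)]\,e^{-\beta\Delta/2}\,W.\tag{12}$$

For the second step, note that each derivative of $w_k^{1/2}$ or of $ge^{s\beta\omega}$ costs at most a factor $C\beta$. The Fourier coefficients of $(w/\tilde Z_\alpha)^{1/2}$ thus have an absolute sum bounded by a power of $\beta$. By Eq. 5, the quantities

$$\|a_j^{(s)}\|,\qquad\sum_j\|\{a_i,a_j^{(s)}\}\|,\qquad\sum_j\|\{a_i,a_j^{(s)\dagger}\}\|$$

are all at most $\beta^C\max_\pm e^{s\beta\omega_\pm}$. Also, if $Y$ removes an energy of at least $E$, detailed balance gives $\|Y\Omega\|_2\le e^{-\beta E/2}\|Y\|$.

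Let $M_{ij}=\{a_i,a_j^\dagger\}$. After summation over $j$, and up to powers of $\beta$, the terms of Eq. 7 obey the following bounds.

- The first differs from $\|M_{ij}\|_*^2$ by at most $\|a_i\Omega\|_2\|a_j\Omega\|_2\|M_{ij}\|$. This contributes $e^{-\beta\omega_-}$.
- The second is at most $\|a_i\Omega\|_2\|\Omega a_j^{(1/2)}\|_2\|\{a_i,a_j^{(-1)\dagger}\}\|$. This contributes $e^{-\beta(3\omega_--\omega_+)/2}$.
- The third is at most $\|\{a_i,a_j^{(-1/2)}\}\Omega\|_2\|\{a_i,a_j^{(1/2)}\}\|$. The first anticommutator removes at least $2\omega_-$, so this also contributes $e^{-\beta(3\omega_--\omega_+)/2}$.

Because $\omega_+<3\omega_-$, all three errors are exponentially small. Dropping the negative terms, which have $s_i\ne s_j$, we obtain

$$D\le\sum_{s_i=s_j}\|M_{ij}\|_*^2+o(W).\tag{13}$$

For the third step, fix $\alpha,\alpha'$ with $s_\alpha=s_{\alpha'}$ and write $m_{\alpha\alpha'}(q)=m(q)=\sum_ze^{iqz}m_z$. Since $\{b_{\alpha k},b^\dagger_{\alpha'q}\}=\Pi_{k-q}m(q)$, Parseval's identity turns this pair's contribution to Eq. 13 into

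$$\sum_{q,Q}\frac{w_{q+Q}\,w_q}{\tilde Z_\alpha(q+Q)\tilde Z_{\alpha'}(q)}\,\|\Pi_Qm(q)\|_*^2.\tag{14}$$

By Minkowski's inequality, the part with $Q$ in a set $U$ is at most

$$CW\,\sup_U\kappa\;\Big(\sum_z\|\Pi_Um_z\|_*\Big)^2.\tag{15}$$

The sum over $z$ converges uniformly by Eq. 5. By (ii), wave vectors farther than any fixed $\delta$ from $\mathcal Q$ contribute $o(W)$.

For the closed ball $U_\delta$ of radius $\delta$ around $Q_0\in\mathcal Q$, we use

$$\lim_{\delta\to0}\limsup_{T\to0}\|\Pi_{U_\delta}O\|_*^2\le B_{Q_0}(O).\tag{16}$$

Indeed, $\|\Pi_{U_\delta}O\|_*^2$ is at most the mass in $U_\delta$ of the symmetrized equal-time structure factor of $O$. These measures converge weakly to the ground-state structure factor, because their Fourier coefficients converge. The atom of the limiting measure at $Q_0$ is $B_{Q_0}(O)$. Both Eq. 16 and (iii) extend to our quasi-local operators by norm approximation. Equations 15 and 16 now show that the balls around $Q_0\ne0$ are negligible.

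In the ball around $0$, use $2w_{q+Q}w_q\le w_{q+Q}^2+w_q^2$, and rename $q+Q$ as $q$ in the first half. Shifting the arguments of $\tilde Z$ and $m$ by $Q$ costs $O(\delta)W$, since $\sum_z|z|\,\|m_z\|$ is bounded. This part of Eq. 14 is therefore at most

$$\sum_qw_q^2\left[\frac{\|\Pi_{U_\delta}m(q)\|_*^2}{\tilde Z_\alpha(q)\tilde Z_{\alpha'}(q)}+O(\delta)\right].$$

Equation 16 holds uniformly in $q$ for $O=m(q)$, because $m(q)$ is uniformly Lipschitz. Hence Eq. 14 is at most $W\big[\,\overline{B_0(m)/Z_\alpha Z_{\alpha'}}+o(1)\big]$.

By (iii), each of the four diagonal pairs gives $W$. The pairs 12, 21, 34 and 43 together give $4\gamma^2W$. Thus $D\le4W[1+\gamma^2+o(1)]$, and Eqs. 6 and 12 yield

$$\chi\ge\frac{4\eta^2-o(1)}{1+\gamma^2}\,\frac{\beta e^{-\beta\Delta}W}{V}.$$

Since $\chi_Y=[2+o(1)]\,\beta e^{-\beta\Delta}W/V$, this proves Theorem 1. ∎

The quantity $\gamma$ measures p-h mixing directly. Decompose $\langle\cdot\rangle_0$ into translation-ergodic states $\nu$, which are again ground states [13]. Then $B_0(O)$ is the mean of $|\nu(O)|^2$, and $F_\nu(k)=\nu(m_{12}(k))$ is the weight of Gor'kov's anomalous spectral function in the window.

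For almost every $\nu$, the matrix $\nu(m_{\alpha\alpha'}(k))$ is positive with diagonal entries $Z_\alpha$. Therefore $|F_\nu|^2\le Z_1Z_2$, and $\gamma\le1$. For $\eta=1$ it follows that $R\ge1$, and that $R=1$ forces

$$|F_\nu(k)|=\sqrt{Z_1Z_2}$$

almost everywhere with respect to the measure on $\Lambda$. For peak weights $Zu_k^2$ and $Zv_k^2$, this is the BCS amplitude $Zu_kv_k$, obtained with no pairing ansatz.

The pair operator $m_{12}$ involves electrons at different times. If the peaks are strong enough, we also obtain ODLRO in Yang's equal-time sense [14].

**Corollary.** *Assume (i)–(iii) and time-reversal symmetry. Suppose that on $\Lambda$ each branch has weight $Z_\alpha=Z/2$, with $Z>1/(1+\gamma)$. Then $B_0(c_{0\uparrow}c_{z\downarrow})>0$ for some $z$. For $R=\eta=1$, the condition is $Z>1/2$.*

To see this, consider the equal-time matrix $\nu(\psi_{\alpha k}\psi^\dagger_{\alpha'k})$ with $\alpha,\alpha'\in\{1,2\}$, defined for almost every $k$. Its diagonal entries $1-n_{k\uparrow}$ and $n_{-k\downarrow}$ sum to one. Its off-diagonal entry is $\Phi_\nu(k)=\nu(c_{k\uparrow}c_{-k\downarrow})$.

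This matrix is the total mass of a positive matrix-valued spectral measure. Since $b_\alpha$ annihilates a ground state, $\nu(m(k))$ is the integral of $g^2\le1$ against the same measure. The difference of the two matrices is positive, so

$$|\Phi_\nu(k)-F_\nu(k)|\le\tfrac12(1-Z_1-Z_2).$$

By Eq. 9, after exchanging spins if necessary, $|F_\nu|\ge\gamma Z/2>(1-Z)/2$ at some point of $\Lambda$, for a set of $\nu$ of positive probability. By continuity of $F_\nu$ and $Z_\alpha$, $\Phi_\nu$ is nonzero near that point. One of its Fourier coefficients is then nonzero with positive probability. ∎

We next turn to point nodes in two dimensions, the case relevant to Bi2212. Near the node $k_n$ write $k=k_n+Tp$, and let $e_n(p)=(v_F^2p_\perp^2+v_\Delta^2p_\parallel^2)^{1/2}$ in the local axes. For $n_0$ nodes, Eq. 2 becomes at low temperature

$$\chi_Y=n_0\,\frac{T\ln2}{\pi v_Fv_\Delta}.\tag{17}$$

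We assume that the peaks are sharp on the scale $T$. That is, for continuous $h$ with compact support in $(0,\infty)$,

$$\int h(\beta\omega)A_\alpha(k_n+Tp,\omega)\,d\omega=Z_{\alpha n}(p)\,h(e_n(p))+o(1),\tag{18}$$

uniformly on compact sets of $p\ne0$. The weights $Z_{\alpha n}$ are smooth for $p\ne0$ and positive almost everywhere, but otherwise arbitrary.

The relevant operators now have the size of the thermal length, which is proportional to $1/T$. A *thermal field* is a finite sum, with fixed $\alpha$ and $n$, of terms

$$y_k=\theta(p)\,h(\beta\mathcal L)\psi_{\alpha k},$$

where $\theta$ and $h$ are smooth and compactly supported. Two thermal fields define the bilinears $O_z=T^{-2}\{y_0,y_z'^\dagger\}$, which are bounded by Eq. 20 below. These are either neutral or pair operators. We call them *short-ranged* if, for every $r_0$,

$$\lim_{r\to\infty}\limsup_{T\to0}\ \max_{\substack{T|z|\le r_0\\ r\le T|x|\le r+1}}\left|\tfrac12\langle\{O_z^\dagger,\tau_xO_z\}\rangle-|\langle O_z\rangle|^2\right|=0.\tag{19}$$

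For neutral bilinears, this condition replaces (iii). It excludes phase separation and density-wave coherence between the nodes.

**Theorem 2.** *Assume Eq. 18, and suppose that the neutral bilinears are short-ranged. If $R<2$, then some pair bilinear is not short-ranged. Its correlations survive at arbitrarily large multiples of the thermal length.*

The excitations are no longer dilute, so the argument for Eq. 13 is unavailable. Instead we adapt the idea behind the Jost-Schroer and Greenberg theorems [15], that a local field with a sharp dispersion is essentially free. We suppose that all bilinears are short-ranged and prove $R\ge2$.

Thermal fields obey, for every $l$,

$$\|y_x\|\le CT,\qquad\|\{y_x,y'_{x'}\}\|+\|\{y_x,y'^\dagger_{x'}\}\|\le\frac{C_lT^2}{(1+T|x-x'|)^l}.\tag{20}$$

To verify this, write a term of $y_x$ as $\int dt\,\hat h(t)\sum_zf(z)\psi_{x-z}(\beta t)$, where $|f(z)|\le C_lT^2(1+T|z|)^{-l}$. The canonical anticommutation relations give $\|\sum_zf(z)\psi_z\|=(\sum_z|f(z)|^2)^{1/2}\le CT$. This proves the first bound, and the second for $r=T|x-x'|\le1$.

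For $r>1$, discard $|z|>|x-x'|/4$ and $|t|>r/(8v_0)$ in both fields. The discarded parts have norm at most $C_lTr^{-l}$. By Eq. 4, the anticommutator of the remaining parts is at most $Ce^{-\beta r/4}\le C_lT^2r^{-l}$.

Now choose smooth cutoffs $0\le\zeta_n\le1$, compactly supported where $p\ne0$ and all $Z_{\alpha n}>0$. Choose a smooth $g$, compactly supported in $(0,\infty)$, with $g(e_n(p))=1$ on their supports. In Eq. 6 take $i=(\alpha,n,x)$ and

$$a_{\alpha nk}=\left(\frac{w_n(p)}{Z_{\alpha n}(p)}\right)^{1/2}g(\beta\mathcal L)\psi_{\alpha k},\qquad w_n=\frac{\zeta_n^2}{2\cosh(e_n/2)}.$$

Equations 11 and 18 give

$$\sum_i\|a_i\|_*^2=4VT^2[J+o(1)],\qquad J=\sum_n\int\frac{d^2p}{(2\pi)^2}\frac{\zeta_n^2}{4\cosh^2(e_n/2)}.\tag{21}$$

Call a thermal field *null* if $\langle\{y_0,y_0^\dagger\}\rangle=o(T^2)$. By Eq. 18, $[h(\beta\mathcal L)-h(e_n(p))]a_{\alpha nk}$ is null for every smooth $h$.

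A product of two thermal fields or their adjoints, one of them null, has $\|\cdot\|_*=o(T^2)$. For this, use $\|Y\|_*^2\le\|Y\Omega\|_2\|\Omega Y\|_2$, where in one of the two factors $\Omega$ stands next to the null field.

By Eq. 20, each term of Eq. 7 is at most $CT^4(1+T|x-x'|)^{-3}$. It is uniformly $o(T^4)$ if one of its fields is replaced by a null field, and its sum over $x,x'$ is then $o(VT^2)$. We may therefore replace $a_k^{(s)}$ by $e^{se_n(p)}a_k$. After Fourier transformation in $x'$ the exponentials cancel, leaving

$$D=\sum_{ij}s_is_j\left(\|M_{ij}\|_*^2-\|\tilde M_{ij}\|_*^2\right)+o(VT^2),\qquad\tilde M_{ij}=\{a_i,a_j\}.\tag{22}$$

We now show that the dispersion eliminates most of this sum. Fix $(\alpha,n)$ and $(\alpha',n')$, and pass to momenta $k=k_n+T(p+P)$ and $q=k_{n'}+Tp$. Both $p$ and $P$ are bounded. As before, $M_{kq}=\Pi_{k-q}m(q)$, now with $m(q)=\sum_ze^{iqz}\{a_{\alpha n0},a^\dagger_{\alpha'n'z}\}$. By Eq. 20, $m(q)$ is uniformly bounded and uniformly Lipschitz in $p$.

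Put $\Theta(p,P)=e_n(p+P)-e_{n'}(p)$. Since $\mathcal L$ is a derivation, $(\beta\mathcal L-\Theta)M_{kq}$ is a difference of two anticommutators, each containing a null field. Hence

$$\sum_{kq}\|(\beta\mathcal L-\Theta)M_{kq}\|_*^2=o(VT^2).\tag{23}$$

For $P\ne0$, $\Theta$ is real analytic in $p$ on the connected set $\mathbb R^2\setminus\{0,-P\}$. It is not constant, because it has a conical point at $p=0$. Its level sets therefore have zero area. Let $\mathcal A(\lambda)$ be the supremum of the area of $\{p:|\Theta(p,P)-\xi|\le\lambda\}$ over $\xi$ and $|P|\ge\delta$, within our bounded ranges. By compactness, $\mathcal A(\lambda)\to0$ as $\lambda\to0$.

Let $\Gamma_q$ be the joint spectral projection of momentum and $\mathcal L$ onto $|P|\ge\delta$ in the bounded range and $|\beta\mathcal L-\Theta(p,P)|\le\lambda$. By Eq. 23, for fixed $\lambda$,

$$\sum_{k,q:\,|P|\ge\delta}\|M_{kq}\|_*^2=\sum_q\|\Gamma_qm(q)\|_*^2+o(VT^2).$$

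Divide the range of $p$ into $O(\ell^{-2})$ cells of diameter $\ell$. In each cell, replace $m(q)$ by its value at one point, with an error $O(\ell)$ in norm. Any given momentum and frequency is selected by $\Gamma_q$ for at most $CVT^2\mathcal A(2\lambda)$ values of $q$. Thus

$$\sum_q\|\Gamma_qm(q)\|_*^2\le CVT^2\left[\ell^2+\ell^{-2}\mathcal A(2\lambda)\right].$$

Letting $T\to0$, then $\lambda\to0$, then $\ell\to0$, we find that the terms with $|P|\ge\delta$ sum to $o(VT^2)$.

The same argument applies to $\tilde M$, with $k+q=k_n+k_{n'}+TP$ and $\Theta=e_n(P-p)+e_{n'}(p)$. This function is nonconstant for every $P$, including $P=0$. The whole $\tilde M$ sum is therefore $o(VT^2)$.

Only the $M$ terms with $k-q$ in a disk $U$ of radius $\delta T$ remain. Bounding the indicator of $U$ by a smooth bump gives

$$\|\Pi_U(O_z-\langle O_z\rangle)\|_*^2\le C(\delta T)^2\sum_x\frac{|G_z(x)|}{(1+\delta T|x|)^3},$$

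where $G_z$ is the correlation function in Eq. 19. For $T|z|\le r_0$, the right side vanishes as $T\to0$ and then $\delta\to0$. The part of $m(q)$ with $T|z|>r_0$ has norm $O(1/r_0)$ by Eq. 20. We may thus replace $m(q)$ by its expectation value.

Conservation of $N$, $S$ and momentum leaves only $\alpha=\alpha'$, $n=n'$ and $k=q$. There $\langle M_{kk}\rangle=w_n(p)+o(1)$, so that

$$D=4VT^2\Big[\sum_n\int\frac{d^2p}{(2\pi)^2}\,w_n^2+o(1)\Big]\le4VT^2[J+o(1)].$$

Equations 6 and 21 now give $\chi\ge4T[J-o(1)]$. As the cutoffs increase to one almost everywhere, $2TJ\to\chi_Y$. Hence $R\ge2$, which proves Theorem 2. ∎

The constant 2 cannot be raised in either theorem. The model in Eq. 3, with an isotropic or a $d$-wave $\Delta_k$, satisfies the respective assumptions and has $R=2$ with no pair order. At the other end, the BCS values $R=\gamma=\eta=1$ also give equality in Eq. 10.

Dispersion is essential as well. The half-filled attractive Hubbard model without hopping has two sharp flat branches at $\pm\Delta$, and its Gibbs state is a product state with no ODLRO. Yet ${\rm Var}(S)/V=1/(e^{\beta\Delta}+1)$, so that $R=1/2$.

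For a cuprate with four nodes, the test reads

$$\lim_{T\to0}\frac{\chi}{T}<\frac{8\ln2}{\pi v_Fv_\Delta}$$

per site of a plane, in units where $\hbar$, $k_B$, $\mu_B$ and the lattice spacing equal one. It requires the two ARPES velocities and the spin Knight shift, but no absolute photoemission intensities. Unobserved orbitals and local moments are allowed in both theorems, so they cannot produce a false positive. They can raise $\chi$, so $R\ge2$ does not exclude superconductivity.

The results have limits. They are asymptotic as $T\to0$, and at higher temperatures Fermi-liquid corrections change $\chi/\chi_Y$ [16]. The spectral and homogeneity assumptions must be established for the system at hand, and we analyze no data here. The proofs do not cover unscreened Coulomb forces, unbounded phonon coordinates, disorder, or spin-orbit terms that violate conservation of $S^z$. In the nodal case we prove pair coherence beyond the thermal length, but not ground-state ODLRO.

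In conclusion, backbending alone does not establish superconductivity. In a homogeneous system, two dispersing quasiparticle branches together with a spin susceptibility below twice the Yosida value do establish pair coherence, at any interaction strength. For a full gap they also bound the condensate amplitude from below.

---

[1] J. C. Campuzano *et al.*, Phys. Rev. B **53**, R14737 (1996).

[2] H. Matsui *et al.*, Phys. Rev. Lett. **90**, 217002 (2003).

[3] A. Kanigel *et al.*, Phys. Rev. Lett. **101**, 137002 (2008).

[4] M. Hashimoto *et al.*, Nature Phys. **6**, 414 (2010).

[5] W. Schneider and M. Randeria, Phys. Rev. A **81**, 021601 (2010).

[6] Z. Dai, T. Senthil, and P. A. Lee, arXiv:1906.01656.

[7] S. Sakai, M. Civelli, and M. Imada, arXiv:1605.05004; Y.-H. Zhang and S. Sachdev, arXiv:2001.09159. See also K.-Y. Yang, T. M. Rice, and F.-C. Zhang, Phys. Rev. B **73**, 174501 (2006).

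[8] C. Stahl and M. Eckstein, arXiv:1812.09222; T. P. Devereaux *et al.*, arXiv:2308.06638.

[9] K. Yosida, Phys. Rev. **110**, 769 (1958).

[10] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); B. Nachtergaele, R. Sims, and A. Young, arXiv:1705.08553. The latter also proves norm convergence to the infinite-volume dynamics.

[11] J. Ginibre, Phys. Lett. A **24**, 223 (1967).

[12] F. Cipriani, J. Funct. Anal. **147**, 259 (1997).

[13] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics* (Springer), Secs. 4.3 and 5.3. We use the ergodic decomposition, the fact that zero-temperature limits of Gibbs states are ground states, and the fact that ground states form a face of the state space.

[14] C. N. Yang, Rev. Mod. Phys. **34**, 694 (1962).

[15] R. F. Streater and A. S. Wightman, *PCT, Spin and Statistics, and All That* (Benjamin, 1964), Ch. 4; O. W. Greenberg, J. Math. Phys. **3**, 859 (1962).

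[16] A. J. Leggett, Phys. Rev. **140**, A1869 (1965).
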